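\documentclass[aps,pre,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}

\def\eps{\varepsilon}
\def\bfx{{\bf x}}
\def\cH{{\cal H}}
\def\cX{{\cal X}}
\def\cY{{\cal Y}}
\def\cW{{\cal W}}
\def\Li{{\rm Li}_{2}}
\def\ov{\overline}

\begin{document}

\title{Exact renormalization group functions for a nonlinear diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The field theoretic renormalization group (RG) for the diffusion equation with
absorption $\phi^{\alpha}$ was constructed by Antonov and Honkonen to two
loops, for small $\eps=2-d(\alpha-1)$. Here it is constructed to all orders,
for every real $\alpha>1$ and in the whole range $0<\eps<2$. It is proved that
the RG functions of the minimal subtraction scheme are given by convergent
series. They are expressed by one quadrature through the correction exponent
$\omega$, which is twice the lowest eigenvalue of an ordinary differential
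operator, and they continue analytically over the whole range. The exponent
obeys the nonperturbative inequalities $1/(2\alpha)<1/\omega-1/\eps<1/2$. These
enclose the $\beta$ function between two Lambert functions and determine it
exactly for $\alpha\to1$. The three-loop term is calculated for all $\alpha$.
As an application, the Hausdorff dimension of the boundary of the zero set of
one-dimensional super-Brownian motion, previously proved to lie between 0
and 1, is shown to lie between $1/5$ and $1/3$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:Intro}

In most applications of the field theoretic renormalization group (RG), only a
few terms of the RG functions are known, and the series are expected to
diverge; see, e.g., the monographs \cite{Zinn,Vasilev}. The existence of a
fixed point and the values of the exponents in a physical dimension are then
obtained by extrapolation from small $\eps$. It is therefore useful to have
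nontrivial models in which the RG functions can be controlled to all orders and
at finite coupling.

Nonlinear parabolic equations are natural candidates. RG methods were developed
for them in Refs. \cite{Oono,BKL}; for the related invariant manifold approach
see \cite{Wayne}, and for functional treatments of the Barenblatt equation see
\cite{Yoshida,ZhuG}. Antonov and Honkonen \cite{AH} studied the Green function
of the diffusion equation with absorption,
\begin{equation}
\partial_{t}G=\partial^{2}G-g_{0}G^{\alpha}+\delta(t)\,\delta^{(d)}(\bfx),
\qquad \alpha>1,\quad g_{0}>0,
\label{Green}
\end{equation}
where we have absorbed the diffusion coefficient into $t$. They represented it
as a field theory with an ultralocal term, logarithmic at
$\eps\equiv2-d(\alpha-1)=0$, and showed that a single constant $Z$ removes its
divergences:
\begin{equation}
G_{R}=ZG,\qquad g_{0}=g\mu^{\eps}Z^{\alpha-1}.
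\label{reno}
\end{equation}
They calculated $Z$ to two loops in the minimal subtraction (MS) scheme and
found an infrared (IR) stable fixed point for small $\eps>0$. To our knowledge,
the RG functions of this model have not been studied beyond that order.

The limiting self-similar solution itself is well understood. For integer $d$
and $\eps>0$ it is the very singular solution of Brezis, Peletier and Terman
\cite{BPT}, and $G$ converges to it \cite{KP}. For other constructions and for
its stability see \cite{GKS,EK,BK}; its bifurcation from the Gaussian profile
is treated in \cite{GW}. Much less is known about the exponent $\omega$ that
governs the approach to it. The best studied case is $d=1$, $\alpha=2$. There
Mueller, Mytnik and Perkins \cite{MMP} expressed the rate of approach through
an eigenvalue $\lambda_{0}$, equal to $(1+\omega)/2$ in our notation, and
proved that $1/2<\lambda_{0}<1$. The number $2-2\lambda_{0}$ is the Hausdorff
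dimension of the boundary of the zero set of super-Brownian motion
\cite{MMP,HP}. We know of no better rigorous bounds; the same interval is used
in the recent work \cite{LiSun}.

In the present paper the RG functions of the model (\ref{Green}) are determined
to all orders. We fix $\alpha$, treat $d$ as a real parameter, and normalize the
charge as
\begin{equation}
u=\frac{(\alpha-1)\,g}{2\pi}\,\alpha^{-1/(\alpha-1)}.
\label{u}
\end{equation}
In the MS scheme the functions $\beta=\mu\partial_{\mu}u$ and
$\gamma=\mu\partial_{\mu}\ln Z$ (derivatives at fixed $g_{0}$) have the form
\begin{equation}
\beta(u)=-u\,[\eps-b(u)],\qquad \gamma(u)=-\frac{b(u)}{\alpha-1},\qquad
b(u)=u+O(u^{2}),
\label{RGF}
\end{equation}
with $b$ independent of $\eps$. The fixed point $u_{*}$ is defined by
$b(u_{*})=\eps$, and $\omega=\beta'(u_{*})$. We shall prove the following for
every real $\alpha>1$.

(i) The loop expansion of $b(u)$ has a nonzero radius of convergence, and so do
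the $\eps$ expansions of $u_{*}$, of $\omega$ and of the scaling function. The
function $b$ is the inverse of
\begin{equation}
u_{*}(\eps)=\eps\,\exp\int_{0}^{\eps}d\eps'
\left[\frac{1}{\omega(\eps')}-\frac{1}{\eps'}\right].
\label{quad}
\end{equation}

(ii) The function $\omega(\eps)$ continues analytically along the whole
interval $0<\eps<2$, that is, to all dimensions $0<d<2/(\alpha-1)$. There it
equals twice the lowest eigenvalue of the problem linearized about the
self-similar solution. The function $b$ continues analytically along an
interval $0\le u<u_{\max}$, on which it increases from 0 to 2. Thus for every
such $\eps$ this interval contains exactly one nontrivial fixed point, and it is
IR stable.

(iii) For all $0<\eps<2$ and $0<u<u_{\max}$,
\begin{equation}
\frac{1}{2\alpha}<\frac{1}{\omega}-\frac{1}{\eps}<\frac{1}{2},\qquad\qquad
2\,\cW\Bigl(\frac{u}{2}\Bigr)<b(u)<2\alpha\,\cW\Bigl(\frac{u}{2\alpha}\Bigr),
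\label{bounds}
\end{equation}
where $\cW$ is the Lambert function, $\cW(x)e^{\cW(x)}=x$.

Section \ref{sec:Ren} contains the renormalization to all orders. Statement (i)
and the three-loop term are derived in Sec. \ref{sec:RGF}, statement (ii) in
Sec. \ref{sec:Fixed}, and statement (iii) in Sec. \ref{sec:Bounds}.

Two of the ideas used are known. Exponents given as functions of $d$ determine
the MS functions; this is the basis of the large-$N$ method
\cite{Vasilev,Gracey}, and for the associated series inversion see
\cite{Ryttov}. The implicit function theorem was applied to the exponents of
other diffusion problems by Aronson and V\'azquez \cite{AV}.

\section{Formulation and renormalization of the problem to all orders}
\label{sec:Ren}

We use the notation
\[
m=\alpha-1,\qquad \kappa=\frac{\eps}{2},\qquad D=1-\kappa,\qquad
\delta=\frac{d}{2}=\frac{D}{m},
\]
and the variables $z=m\bfx^{2}/4t$ and $\tau=\ln(4\pi\mu^{2}t)$. On functions
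of $z$, a prime denotes $\partial_{z}$. Let $G_{0}$ be the heat kernel, and put
\[
G=G_{0}\,e^{h/m},\qquad y_{0}=\frac{mg_{0}}{4\pi}(4\pi t)^{\kappa},\qquad
H=\ln y_{0}+h .
\]
Then $mg_{0}tG^{m}=e^{H-z}$, and for $t>0$ Eq. (\ref{Green}) becomes
\begin{equation}
\partial_{\tau}H=\kappa+LH+zH'^{2}-e^{H-z},\qquad
L=mz\,\partial_{z}^{2}+(D-z)\,\partial_{z}.
\label{flow}
\end{equation}
The nonlinearity is now an entire function for any $\alpha$, and $d$ enters
only as a coefficient.

We call a function {\em admissible} if it is continuously differentiable on
$[0,\infty)$ and grows at most as a power, together with its derivative. The
diagrams of the model are the iterations of the integral form of
Eq. (\ref{Green}). The coefficient of $y_{0}^{n}$ in $G/G_{0}$ is
$\int_{0}^{\infty}ds\,e^{-n\kappa s}e^{sL}f_{n}$, where $f_{n}$ is $e^{-z}$
times a polynomial in the lower coefficients. Each $f_{n}$ is a superposition
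of the Gaussians $e^{-cz}$, on which
\[
e^{sL}e^{-cz}=\bigl[1+mc(1-e^{-s})\bigr]^{-d/2}
\exp\Bigl[-\frac{cz\,e^{-s}}{1+mc(1-e^{-s})}\Bigr].
\]
For noninteger $d$ this is the usual dimensional continuation of the diagrams.
For $0<\kappa<1$ all the integrals converge, and
$h=\sum_{n\ge1}y_{0}^{n}h_{n}(z)$ has admissible coefficients. It is the only
series of this form that satisfies (\ref{flow}). Indeed, the solution of
$(n\kappa-L)h_{n}=0$ that is regular at $z=0$ is the Kummer function
${}_{1}F_{1}(n\kappa;\delta;z/m)$, which grows exponentially.

We need the inverse of $L$. Let $Mf$ be the average of $f$ with the normalized
weight $z^{\delta-1}e^{-z/m}$ on $z>0$. Define $Kf$ by $(Kf)(0)=0$ and
\begin{equation}
(Kf)'(z)=\frac{1}{m}\int_{0}^{1}ds\,s^{\delta-1}e^{z(1-s)/m}\,[f(sz)-Mf]
=-\frac{1}{m}\int_{1}^{\infty}ds\,s^{\delta-1}e^{z(1-s)/m}\,[f(sz)-Mf].
\label{K}
\end{equation}
Then $LKf=f-Mf$. Conversely, let $f$ be continuous and of power growth, and let
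$Lk=f$ with $k$ admissible. Integration of this first-order equation for $k'$
gives
\begin{equation}
Mf=0,\qquad k-k(0)=Kf .
\label{solv}
\end{equation}

Let $\cY$ be the Banach space of continuous functions on $[0,\infty)$ with the
norm $\sup|f|/\sqrt{1+z}$. Let $\cX\subset\cY$ be the space of continuously
differentiable functions with $k(0)=0$ and the norm $\sup\sqrt{1+z}\,|k'|$. We
use the first form of (\ref{K}) for $z\le1$, and the second, in which the
integration supplies a factor $O(1/z)$, for $z\ge1$. This shows that
$K:\cY\to\cX$ and $M:\cY\to\mathbb{C}$ are bounded, and holomorphic in $\kappa$
for ${\rm Re}\,\kappa<1$. The map $(k,j)\mapsto zk'j'$ is bounded and bilinear
from $\cX\times\cX$ to $\cY$. The map $k\mapsto e^{k-z}$ is entire from $\cX$
to $\cY$, because $|k|\le2\|k\|\sqrt{1+z}$.

Now let $y=mg/4\pi$. We look for formal series
\[
B(y)=\sum_{n\ge1}B_{n}y^{n},\qquad
\tilde h(y)=\sum_{n\ge1}y^{n}(l_{n}+k_{n}),
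\]
such that $\tilde H=\ln y+\tilde h$ satisfies
\begin{equation}
[\kappa-B(y)]\,y\partial_{y}\tilde H
=\kappa+L\tilde H+z\tilde H'^{2}-e^{\tilde H-z}.
\label{RGE}
\end{equation}
The numbers $B_{n}$ must be independent of $\kappa$, while
$l_{n}\in\mathbb{C}$ and $k_{n}\in\cX$ must be holomorphic near $\kappa=0$. In
order $y^{n}$, Eq. (\ref{RGE}) reads
\[
Lk_{n}=(n\kappa k_{n}-F_{n})-(B_{n}-n\kappa l_{n}),
\]
where $F_{n}$ is the coefficient of $y^{n}$ in
$z\tilde h'^{2}-ye^{\tilde h-z}+By\partial_{y}\tilde h$. It involves only lower
orders, so by induction it is a holomorphic function of $\kappa$ with values in
$\cY$. The equation is solved by
\begin{equation}
k_{n}=-(1-n\kappa K)^{-1}KF_{n},\qquad
B_{n}-n\kappa l_{n}=M(n\kappa k_{n}-F_{n}).
\label{rec}
\end{equation}
The inverse operator exists for small $\kappa$. We take $B_{n}$ equal to the
value of the last expression at $\kappa=0$, and then $l_{n}$ is holomorphic.
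This completes the induction. In particular, $F_{1}=-e^{-z}$ and
$B_{1}=\alpha^{-1/m}$.

To identify $B$ with the MS function, define
\begin{equation}
m\ln Z=\int_{0}^{y}\frac{ds}{s}\,\frac{B(s)}{\kappa-B(s)}.
\label{Z}
\end{equation}
In each order in $y$, the difference $Z-1$ contains only poles in $\kappa$. The
function $X(y)=yZ^{m}$ obeys $(\kappa-B)\,y\partial_{y}X=\kappa X$, and
Eq. (\ref{reno}) gives $y_{0}=X(y)e^{\kappa\tau}$. Hence $y_{0}=X(\bar y)$,
where the running charge is defined by
$\partial_{\tau}\bar y=\bar y\,[\kappa-B(\bar y)]$ and $\bar y(0)=y$.

By (\ref{RGE}), the series $\tilde H(\bar y)$ solves (\ref{flow}). It has the
form $\ln y_{0}+O(y_{0})$ with admissible coefficients. By the uniqueness noted
above it coincides with the sum of the diagrams, in each order and for small
$\kappa>0$. Therefore
\[
m\ln(ZG/G_{0})=\ln(\bar y/y)-\kappa\tau+\tilde h(\bar y),
\]
and the right-hand side is regular at $\kappa=0$ in every order in $y$. Only
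one series $Z$ made of pure poles can have this property, since the first
difference between two such series would appear as a pole in $G_{R}$. Thus
(\ref{Z}) is the MS constant. Differentiating $g_{0}\propto\mu^{2\kappa}X(y)$
with respect to $\mu$, we arrive at (\ref{u}) and (\ref{RGF}) with
\begin{equation}
u=2B_{1}y,\qquad b(u)=2B(y).
\label{bB}
\end{equation}

\section{RG functions and their convergence} \label{sec:RGF}

The recursion (\ref{rec}) does not by itself give convergence: the disk in
$\kappa$ on which it controls the $n$th order shrinks with $n$. We shall
instead determine $B$ from the fixed point, where the term responsible for the
factor $n\kappa$ vanishes.

A stationary solution $H=\ln w+k(z)$ of Eq. (\ref{flow}), with $k(0)=0$, obeys
\begin{equation}
Lk+zk'^{2}=V-\kappa,\qquad V\equiv w\,e^{k-z}.
\label{stat}
\end{equation}
It corresponds to the self-similar solution
\begin{equation}
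G_{*}(t,\bfx)=\bigl[V(z)/mg_{0}t\bigr]^{1/m}.
\label{Gstar}
\end{equation}
A small perturbation $e^{-\sigma\tau}\eta(z)$ of $H$ obeys
\begin{equation}
\cH\eta=\sigma\eta,\qquad \cH\equiv-L-2zk'\partial_{z}+V .
\label{eig}
\end{equation}
For $\eta=e^{j}$ with $j(0)=0$, this becomes $Lj+2zk'j'+mzj'^{2}=V-\sigma$. By
(\ref{solv}), for $k,j\in\cX$ the two problems are equivalent to the system
\begin{equation}
\begin{aligned}
k&=KN_{1},\qquad &\kappa&=MN_{1},\qquad &N_{1}&\equiv V-zk'^{2},\\
j&=KN_{2},&\sigma&=MN_{2},&N_{2}&\equiv V-2zk'j'-mzj'^{2}.
\end{aligned}
\label{system}
\end{equation}

This system is holomorphic in the unknowns $(k,w,j,\sigma)$ and in $\kappa$.
For $\kappa=0$ it has the zero solution, at which its linearization is
\[
(\dot k,\dot w,\dot j,\dot\sigma)\mapsto
\bigl(\dot k-\dot wKe^{-z},\;B_{1}\dot w,\;\dot j-\dot wKe^{-z},\;
\dot\sigma-B_{1}\dot w\bigr).
\]
This map is invertible. By the implicit function theorem, (\ref{system}) has a
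unique small solution, holomorphic in a disk around $\kappa=0$ and real for real
$\kappa$. It satisfies $w=\kappa/B_{1}+O(\kappa^{2})$ and
$\sigma=\kappa+O(\kappa^{2})$.

We now compare this solution with the formal series of Sec. \ref{sec:Ren}.
Regard $\tilde h$ as a double series in $y$ and $\kappa$, and let
$y_{*}(\kappa)$ be the formal inverse of $B$. Substitution of $y=y_{*}$ into
(\ref{RGE}) gives a formal solution $(k,w)$ of Eq. (\ref{stat}) that vanishes
at $\kappa=0$. Applying $y\partial_{y}$ to (\ref{RGE}) before the substitution,
we find that $y\partial_{y}\tilde H|_{y_{*}}=1+O(\kappa)$ is a formal solution
of (\ref{eig}) with the eigenvalue $y\partial_{y}B|_{y_{*}}$. We normalize it
to unity at $z=0$.

Such formal solutions with admissible coefficients are unique. In the first
order in $\kappa$ in which two of them differ, the differences satisfy
\[
L|_{\kappa=0}\,\Delta k=e^{-z}\Delta w\qquad\mbox{or}\qquad
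L|_{\kappa=0}\,\Delta\eta=-\Delta\sigma,
\]
with $\Delta k(0)=\Delta\eta(0)=0$, and so they vanish by (\ref{solv}). The
formal series are therefore the Taylor series of the holomorphic solution. With
(\ref{bB}) we obtain
\begin{equation}
\omega=u_{*}b'(u_{*})=2\sigma .
\label{omega}
\end{equation}

Thus the expansions of $\omega$ and of the scaling function $V$ converge.
Differentiation of $b(u_{*})=\eps$ gives $d\ln u_{*}/d\eps=1/\omega$, which
together with $u_{*}=\eps+O(\eps^{2})$ is Eq. (\ref{quad}). Its integrand is
holomorphic at $\eps=0$. Hence $u_{*}(\eps)$ and its inverse $b(u)$ are
holomorphic at the origin, and statement (i) is proved. By the Lagrange formula,
the $n$-loop coefficient of $b$ is
$(n!)^{-1}\partial_{\eps}^{\,n-1}(\eps/u_{*})^{n}|_{\eps=0}$.

Relation (\ref{omega}) also replaces the calculation of divergent diagrams by
ordinary eigenvalue perturbation theory. Put $U=V/m$, $\lambda=\kappa/m$ and
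$f=e^{k/m}$. Equations (\ref{stat}) and (\ref{eig}) take the form
\begin{equation}
(-L+U)f=\lambda f,\qquad (-L+\alpha U)(f\eta)=(\lambda+\sigma)f\eta,
\label{Schr}
\end{equation}
with $U\propto e^{-z}f^{m}$. For the moment we treat $\delta$ in $L$ as an
independent parameter near $1/m$, which does not affect the application of the
implicit function theorem. The operator $L$ is symmetric with respect to $M$.
Let $R$ be the inverse of $-L$ on functions with zero average, extended by
$R1=0$. The eigenvalue of $-L+U$ that vanishes with $U$ is
\[
E(U)=MU-M(U\,RU)+M\bigl[(U-MU)(RU)^{2}\bigr]+O(U^{4}).
\]

Introduce $v=\alpha^{\delta}e^{-z}$, for which $Mv=1$, and
\[
S_{1}=M(v\,Rv),\qquad S_{2}=M\bigl[v(Rv)^{2}\bigr],\qquad
S_{3}=M\bigl[(Rv)^{2}\bigr].
\]
Since $f\propto1-\lambda Rv+O(\lambda^{2})$, the condition $E(U)=\lambda$ gives
$U=\lambda v+\lambda^{2}v\,(\alpha S_{1}-mRv)+O(\lambda^{3})$. From
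(\ref{Schr}) we have $\sigma-\kappa=E(\alpha U)-\alpha E(U)$, so that
\[
\sigma=\kappa-\alpha mS_{1}\lambda^{2}+\alpha m
\bigl[(3\alpha-1)S_{2}-(\alpha+1)S_{3}-2\alpha S_{1}^{2}\bigr]\lambda^{3}
+O(\lambda^{4}).
\]
Substituting $\delta=1/m-\lambda$ and using (\ref{quad}), we obtain the
three-loop result
\begin{equation}
\frac{1}{\omega}=\frac{1}{\eps}+c_{1}+c_{2}\eps+O(\eps^{2}),\qquad
b(u)=u-c_{1}u^{2}+\frac{3c_{1}^{2}-c_{2}}{2}\,u^{3}+O(u^{4}),
\label{three}
\end{equation}
where
\begin{equation}
c_{1}=\frac{\alpha S_{1}}{2m},\qquad
c_{2}=\frac{\alpha}{4m^{2}}\Bigl[3\alpha S_{1}^{2}-(3\alpha-1)S_{2}
+(\alpha+1)S_{3}-\partial_{\delta}S_{1}\Bigr],
\label{c12}
\end{equation}
and all the $S_{i}$ are taken at $\delta=1/m$.

The averages are evaluated with the generating function of the Laguerre
polynomials, $v_{x}=(1-x)^{-\delta}\exp\{-xz/[m(1-x)]\}$. It satisfies
$-Lv_{x}=x\partial_{x}v_{x}$, and $v=v_{\theta}$ with $\theta=m/\alpha$. Hence
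$Rv=\int_{0}^{\theta}(v_{x}-1)\,dx/x$. The elementary integral
\[
M(v_{x_1}v_{x_2}v_{x_3})
=(1-x_{1}x_{2}-x_{1}x_{3}-x_{2}x_{3}+2x_{1}x_{2}x_{3})^{-\delta}
\]
then gives
\begin{align}
S_{1}&=\int_{0}^{\theta^{2}}\frac{dx}{x}\bigl[(1-x)^{-\delta}-1\bigr],\qquad
S_{3}=\int_{0}^{\theta^{2}}\frac{dx}{x}\bigl[(1-x)^{-\delta}-1\bigr]
\ln\frac{\theta^{2}}{x},\nonumber\\
S_{2}&=\int_{0}^{\theta}\!\!\int_{0}^{\theta}\frac{dx\,ds}{xs}
\Bigl\{\bigl[1-\theta(x+s)-(1-2\theta)xs\bigr]^{-\delta}
-(1-\theta x)^{-\delta}-(1-\theta s)^{-\delta}+1\Bigr\}.
\label{S}
\end{align}

For $\alpha=2$ we have $\delta=1$ and $\theta=1/2$. With $\ell=\ln(4/3)$, the
integrals are $S_{1}=\ell$, $S_{3}=\Li(1/4)$,
$\partial_{\delta}S_{1}=\Li(1/4)+\ell^{2}/2$, and
\[
S_{2}=\int_{0}^{1/4}\frac{dx}{x}
\Bigl[\frac{1}{1-x}\ln\frac{1-x}{3/4-x}-\ell\Bigr]=2\Li(1/3)-2\Li(1/4).
\]
Thus $c_{1}=\ell\approx0.28768$,
$c_{2}=\frac{11}{4}\ell^{2}+6\Li(1/4)-5\Li(1/3)\approx0.00244$, and
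\begin{equation}
b(u)=u-\ell u^{2}
+\Bigl[\frac{\ell^{2}}{8}+\frac{5}{2}\Li(1/3)-3\Li(1/4)\Bigr]u^{3}+O(u^{4}).
\label{three2}
\end{equation}

The second order can be compared with Ref. \cite{AH}, whose charge is $u/2m$.
The quantity $\alpha S_{1}$ reproduces the constants $\tilde I_{2}$ and
$\tilde I_{3}$ given there. Equation (\ref{Z}) then agrees with the two-loop
constant $Z$ in the preprint of Ref. \cite{AH}, provided that $\eps$ in the
latter is read as $\eps/2$. Our normalization is confirmed by direct evaluation
of the first two diagrams for $\alpha=2$:
\[
\int d\bfx\,G=1-\frac{u_{0}}{\eps}+\frac{u_{0}^{2}}{2\eps}
\int_{0}^{1}ds\,[s(1-s/4)]^{-d/2}+O(u_{0}^{3}),\qquad
u_{0}\equiv\frac{2g_{0}t^{\eps/2}}{(8\pi)^{d/2}}.
\]
The integral equals $2/\eps+\ell+O(\eps)$. This gives
$Z=1+u/\eps+u^{2}(1/\eps^{2}-\ell/2\eps)+O(u^{3})$, in agreement with
(\ref{Z}) and (\ref{three2}).

\section{Fixed point at finite $\eps$} \label{sec:Fixed}

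We first derive estimates for an arbitrary real solution of (\ref{system}) with
$0<\kappa<1$ and $w>0$. Iteration of the first formula in (\ref{K}) shows that
it is smooth on $[0,\infty)$. Put $r=k'$ and $q=1-r$. Then $r\to0$ and $V\to0$
at infinity, $V'=-qV$, and Eq. (\ref{stat}) can be written in two equivalent
forms:
\begin{align}
mzr'+(D-zq)\,r&=V-\kappa, \label{req}\\
mzq'+(D+zr)\,q&=1-V. \label{qeq}
\end{align}
We claim that
\begin{equation}
0<r<1,\qquad r'\le0,\qquad V'<0,\qquad \kappa<w<1 .
\label{mono}
\end{equation}

At a maximum point of $V$, either $z=0$ and $q\ge0$, or $q=0$ and $q'\ge0$. In
both cases (\ref{qeq}) gives $\max V\le1$. Integration of (\ref{qeq}) now yields
\[
q(z)=\frac{1}{m}\int_{0}^{1}ds\,s^{\delta-1}e^{[k(sz)-k(z)]/m}\,[1-V(sz)]\ge0 .
\]
If $w=V(0)$ were equal to 1, we would have $1-V\le\int_{0}^{z}q$, and the
Gronwall inequality would give $q\equiv0$, contrary to $q\to1$. Hence $w<1$,
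$q>0$ and $V'<0$.

Next, the function $z^{\delta}e^{(k-z)/m}r$ vanishes at $z=0$ and at infinity.
By (\ref{req}), its derivative has the sign of the strictly decreasing function
$V-\kappa$. This sign must therefore change exactly once, from plus to minus.
It follows that $w>\kappa$ and $r>0$.

Finally, differentiation of (\ref{req}) gives
\begin{equation}
mzr''+(m+D-z+2zr)\,r'=q\,(r-V).
\label{r2}
\end{equation}
Suppose that $r'>0$ on a maximal interval $(z_{1},z_{2})$ with $z_{1}\ge0$.
Here $z_{2}<\infty$, because $r>0$ and $r\to0$. Equation (\ref{r2}) gives
$r\ge V$ at $z_{1}$ and $r\le V$ at $z_{2}$. But $r-V$ increases strictly on the
interval. This contradiction completes the proof of (\ref{mono}).

The operator $\cH$ is symmetric with the weight $\Pi$ defined by
\begin{equation}
\cH\varphi=-\Pi^{-1}(mz\Pi\varphi')'+V\varphi,\qquad
\Pi=z^{\delta-1}e^{(2k-z)/m}.
\label{Pi}
\end{equation}
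The function $mz\Pi\eta'$ vanishes at both ends and has the derivative
$\Pi\eta\,(V-\sigma)$. The argument used for $r$ gives $0<\sigma<w<1$ and
$j'>0$.

To bound $r$ and $j'$ from above, put $Y=z(r+mj')$. The equations for $k$ and
$j$ combine into
\begin{equation}
mzY'=z(\alpha V-\kappa-m\sigma)+(z+m-D)\,Y-Y^{2}.
\label{Y}
\end{equation}
The right-hand side is at least $-\alpha z+(z-1-Y)Y$. In the region
$z\ge8\alpha$, $2\alpha\le Y\le z/4$ this gives $Y'\ge Y/8m$, which exceeds
$1/4$ on the line $Y=z/4$. If $Y\ge2\alpha$ at some $z\ge8\alpha$, then $Y$
eventually lies above this line and stays there, contrary to $Y=O(\sqrt z)$.
Hence $Y<2\alpha$ for $z\ge8\alpha$.

For smaller $z$ we use $\rho=Y/z$. It obeys $mz\rho'+(D-z)\rho\le\alpha$, so
that $\rho\le(\alpha/D)e^{z/m}$. Altogether,
\begin{equation}
0<r+mj'\le\frac{C}{1+z},
\label{apriori}
\end{equation}
where $C$ is uniform as long as $\kappa$ stays away from 1. In particular, $r$,
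$\eta$ and their derivatives grow at most as powers, while $\Pi$ decays
exponentially and $z\Pi$ vanishes at $z=0$. No boundary terms arise in the
integrations by parts below.

We can now continue the solution in $\kappa$. The operator $K$ maps a uniformly
bounded family of functions, equicontinuous at $z=0$, into a relatively compact
subset of $\cX$. Indeed, the functions $(Kf)'$ are then uniformly $O(1/z)$ at
infinity. They are equicontinuous at $z=0$ by (\ref{K}), and at $z>0$ by the
differential equation, so the Arzel\`a--Ascoli theorem applies. The
differentials of $N_{1}$ and $N_{2}$ take the unit ball to such families. Thus
the linearization of (\ref{system}) is the identity plus a compact operator.

Its kernel is trivial. For an element of the kernel,
$\varphi=\dot w/w+\dot k$ obeys $\cH\varphi=0$. Then
$\int dz\,\Pi\,(mz\varphi'^{2}+V\varphi^{2})=0$, and so $\dot w=\dot k=0$. The
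remaining equation is $(mz\Pi\eta^{2}\dot j')'=-\dot\sigma\,\Pi\eta^{2}$, and
its integration gives $\dot\sigma=0$ and $\dot j=0$. By the Fredholm
alternative, the linearization is invertible at every real solution with
$0<\kappa<1$ and $w>0$.

Let $(0,\kappa_{1})$ be the largest subinterval of $(0,1)$ along which the
solution of Sec. \ref{sec:RGF} continues analytically with $w>0$, and suppose
that $\kappa_{1}<1$. By (\ref{mono}) and (\ref{apriori}), the functions $N_{1}$
and $N_{2}$ remain uniformly bounded and equicontinuous at $z=0$ as
$\kappa\to\kappa_{1}$. A sequence of solutions therefore converges to a
solution at $\kappa_{1}$, with $w\ge\kappa_{1}>0$. The implicit function
theorem gives a locally unique analytic branch through this limit, and this
branch extends the original one. Hence $\kappa_{1}=1$.

Denote by an overbar the normalized average with the weight $\Pi$, and by
$\langle\cdots\rangle$ that with the weight $\eta\Pi$. From (\ref{Pi}) and
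$\cH\eta=\sigma\eta$ we have
\begin{equation}
\ov{\varphi\,\cH\varphi}-\sigma\,\ov{\varphi^{2}}
=\ov{mz\eta^{2}[(\varphi/\eta)']^{2}}\ge0,\qquad\qquad
\langle\cH\varphi\rangle=\sigma\langle\varphi\rangle .
\label{ground}
\end{equation}
Thus $\sigma$ is the lowest eigenvalue of $\cH$. Since $\omega=2\sigma$ is
positive and analytic for $0<\eps<2$, the function (\ref{quad}) is analytic on
$[0,2)$ and has a positive derivative there. Its inverse is the continuation of
$b$, with $u_{\max}=\lim_{\eps\to2}u_{*}(\eps)$. Statement (ii) is proved.

For integer $d$, the continued exponent describes the true solution of
Eq. (\ref{Green}); for $d=1$, $\alpha=2$ the rate was found in \cite{MMP}. We
use two known results. For $\eps>0$ there is only one positive smooth radial
self-similar solution with $|\bfx|^{2/m}G_{*}\to0$ as $|\bfx|\to\infty$
\cite{BPT}, so it is given by (\ref{Gstar}). The solutions with a point source
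increase to it as the strength of the source tends to infinity \cite{KP}. By
scaling, $\xi=1-G/G_{*}$ lies in $[0,1]$ and decreases to zero as
$\tau\to\infty$, locally uniformly in $z$. In particular,
$\sup_{z}V\xi\to0$.

The function $\xi$ obeys
\[
\partial_{\tau}\xi=-\cH\xi+P,\qquad
0\le P\equiv\frac{V}{m}\bigl[(1-\xi)^{\alpha}-1+\alpha\xi\bigr]\le CV\xi^{2},
\]
and by interior parabolic estimates its derivatives grow at most as powers of
$z$. The first relation (\ref{ground}) gives
$\partial_{\tau}\ov{\xi^{2}}\le-[2\sigma-o(1)]\,\ov{\xi^{2}}$, whence
$\ov{\xi^{2}}=O(e^{-3\sigma\tau/2})$. The second gives
$\partial_{\tau}[e^{\sigma\tau}\langle\xi\rangle]
=e^{\sigma\tau}\langle P\rangle$. This is nonnegative, and it is integrable at
infinity because $\eta V$ is bounded. Since $G\ne G_{*}$, we conclude that
\begin{equation}
\langle1-G/G_{*}\rangle=[c+o(1)]\;t^{-\omega/2},\qquad c>0,\quad t\to\infty .
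\label{rate}
\end{equation}

\section{Nonperturbative bounds for the RG functions} \label{sec:Bounds}

Two identities reflect the invariance of the diffusion equation under
translations in space and time. Define
\[
p=r+mq'/q,\qquad T=1-zq .
\]
Equation (\ref{qeq}) reads
\begin{equation}
1-V=q\,(D+zp).
\label{Vp}
\end{equation}
Equation (\ref{r2}) is equivalent to $\cH q=qp$. Then
$\cH(zq)=zqp-2mzq'-(D-z+2zr)q=zq-1+V$. We thus have
\begin{equation}
\cH1=V,\qquad \cH q=qp,\qquad \cH T=T .
\label{modes}
\end{equation}

{\em Upper bound for $\sigma$.} Put $a=\ov{zq}$ and $A=\ov{1-V}>0$. The symmetry
of $\cH$ and (\ref{modes}) give $\ov{T(1-V)}=0$, that is, $\ov{zqV}=a-A$.
Integration by parts gives $\ov{mz\psi'+(D+z-2zq)\psi}=0$. We take
$\psi=1,\,q,\,V,\,zq$ in turn and use (\ref{qeq}):
\[
\ov{z}=2a-D,\qquad \ov{zq^{2}}=A,\qquad \ov{zV}=(m+2)(a-A)-D(1-A),
\]
\[
\ov{z^{2}q^{2}}=ma+\ov{z}-\ov{zV}=(\alpha+\kappa)A .
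\]
Since $q\to1$, the average of $z[(\alpha+\kappa)q-\alpha]^{2}$ is strictly
positive. By the first two identities this means
\begin{equation}
\alpha^{2}D+2\alpha\kappa a<(\alpha+\kappa)^{2}A .
\label{square}
\end{equation}

Now take the trial function
$\varphi=\alpha D+\kappa zq=(\alpha D+\kappa)-\kappa T$. It satisfies
$(1-\cH)\varphi=(\alpha D+\kappa)(1-V)$, and so
\[
\ov{\varphi\,(1-\cH)\varphi}=(\alpha D+\kappa)^{2}A .
\]
On the other hand, (\ref{square}) and $D+\kappa=1$ give
\[
\ov{\varphi^{2}}=D(\alpha^{2}D+2\alpha\kappa a)+\kappa^{2}(\alpha+\kappa)A
<(\alpha+\kappa)(\alpha D+\kappa)A .
\]
By (\ref{ground}), the ratio of these two averages is at most $1-\sigma$. Hence
$1-\sigma>(\alpha D+\kappa)/(\alpha+\kappa)$, or
\begin{equation}
\sigma<\frac{\alpha\kappa}{\alpha+\kappa}.
\label{upper}
\end{equation}

{\em Lower bound for $\sigma$.} Since $\sigma\ne1$, the second relation
(\ref{ground}) and (\ref{modes}) give
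\begin{equation}
\langle V\rangle=\sigma,\qquad \langle qp\rangle=\sigma\langle q\rangle,\qquad
\langle zq\rangle=1 .
\label{id1}
\end{equation}
Integration by parts now reads $\langle mz\psi'+(D-zq+Y)\psi\rangle=0$. With
$\psi=1$ and $\psi=r$, and with the aid of (\ref{req}), it gives
\begin{equation}
\langle Y\rangle=\kappa,\qquad \langle Yr\rangle=\kappa-\sigma .
\label{id2}
\end{equation}
We combine these identities with two facts about the shape of the solution.

First, $p$ is strictly decreasing. Differentiating (\ref{Vp}) and using
$mq'/q=p-r$, we get $mzp'=m(V-p)-(D+zp)(p-r)$. One more differentiation gives
\[
mzp''+\bigl[2m+D+z(2p-r)\bigr]p'=mV'-p\,(p-r)+(D+zp)\,r' .
\]
By (\ref{mono}) we have $p\ge r>0$, and the right-hand side is negative. The
integrating factor of this equation for $p'$ vanishes at $z=0$, so $p'<0$.

The functions $z$ and $p$ are therefore negatively correlated with respect to
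the weight $q\eta\Pi$ (Chebyshev's inequality). With (\ref{id1}) this gives
$\langle zqp\rangle<\langle zq\rangle\langle qp\rangle/\langle q\rangle=\sigma$.
Averaging (\ref{Vp}), we obtain
\begin{equation}
1-\sigma<D\langle q\rangle+\sigma .
\label{first}
\end{equation}

Second, $Y-\kappa$ changes sign exactly once. Let $\Lambda>0$ solve
$mz\Lambda'=(1-m-z+Y)\Lambda$ for $z>0$; it decays exponentially. Equation
(\ref{Y}) can be written as
\[
mz\,[\Lambda(Y-\kappa)]'=\Lambda\Phi,\qquad
\Phi\equiv z(\alpha V-m\sigma)+\kappa(m-1).
\]
Here $\Phi'=\alpha VT-m\sigma$. Both $V$ and $T$ decrease, so $VT$ decreases as
long as it is positive and remains nonpositive afterwards. Thus $\Phi'$ changes
sign at most once, from plus to minus, and $\Phi\to-\infty$.

The function $\Lambda(Y-\kappa)$ is negative near $z=0$ and tends to zero at
infinity, so $\Phi$ must be positive somewhere. The set where $\Phi>0$ is then
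an interval with ends $0\le z_{1}<z_{2}<\infty$. The function
$\Lambda(Y-\kappa)$ decreases up to $z_{1}$, increases between $z_{1}$ and
$z_{2}$, and then decreases to zero. It is therefore negative to the left of
some point $z_{0}$ and positive to the right of it.

Since $r$ does not increase, $\langle(Y-\kappa)[r-r(z_{0})]\rangle\le0$. By
(\ref{id2}) this is $\kappa-\sigma\le\kappa\langle r\rangle$, or
\begin{equation}
\kappa\langle q\rangle\le\sigma .
\label{second}
\end{equation}
Elimination of $\langle q\rangle$ from (\ref{first}) and (\ref{second}) gives
\begin{equation}
\sigma>\frac{\kappa}{1+\kappa}.
\label{lower}
\end{equation}

With $\omega=2\sigma$ and $\eps=2\kappa$, Eqs. (\ref{upper}) and (\ref{lower})
are the first pair of inequalities (\ref{bounds}). Inserted into (\ref{quad}),
they give
\[
\eps\,e^{\eps/2\alpha}<u_{*}(\eps)<\eps\,e^{\eps/2},\qquad
2e^{1/\alpha}\le u_{\max}\le2e .
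\]
Inversion gives the second pair. Statement (iii) is proved.

\section{Discussion} \label{sec:Disc}

The RG functions of the model (\ref{Green}) have been shown to be analytic
functions whose Taylor series are the MS loop expansions. They describe an IR
stable fixed point in every dimension below the critical one. Their convergence
has a simple origin: the MS functions do not depend on $\eps$, so they are
fixed by the line of fixed points alone, and this line solves a regular
analytic problem.

The two sides of (\ref{bounds}) merge for $\alpha\to1$ at fixed $\eps$, when
$d\to\infty$. In this limit the model is solved exactly:
\[
\omega=\frac{2\eps}{2+\eps},\qquad u_{*}=\eps\,e^{\eps/2},\qquad
\beta(u)=-u\,\bigl[\eps-2\cW(u/2)\bigr].
\]
In particular, neither bound on $1/\omega-1/\eps$ can be improved by a factor
independent of $\alpha$.

The bounds have a consequence for the density $X(t,x)$ of super-Brownian motion
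on the line. Let $F(s)$ be the unique positive even solution of
$F''+sF'+2F-F^{2}=0$ with $s^{2}F\to0$ at infinity. Let $\lambda_{0}$ be the
lowest eigenvalue of $-\frac12\partial_{s}^{2}+\frac12s\partial_{s}+F$ in the
space $L^{2}$ of the standard Gaussian measure. Hughes and Perkins \cite{HP},
completing the work \cite{MMP}, proved that for each $t>0$ the boundary of the
set $\{x:X(t,x)=0\}$ has Hausdorff dimension $2-2\lambda_{0}$, almost surely on
the event of survival to time $t$.

For $d=1$ and $\alpha=2$ we have $\eps=1$. The substitution $z=s^{2}/2$ turns
$L$ into $\frac12\partial_{s}^{2}-\frac12s\partial_{s}$ and $2V$ into $F$. The
second equation (\ref{Schr}) is then this eigenvalue problem, with a positive
eigenfunction of power growth. Hence $\lambda_{0}=(1+\omega)/2$. Equation
(\ref{bounds}) gives $2/3<\omega<4/5$, and therefore
\begin{equation}
\frac56<\lambda_{0}<\frac{9}{10},\qquad\qquad
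\frac15<2-2\lambda_{0}<\frac13 .
\label{dim}
\end{equation}
The three-loop expression (\ref{three}) for $1/\omega$, truncated and evaluated
at $\eps=1$, gives $0.225$ for this dimension. The numerical value obtained by
P.~Zhu and reported in \cite{HP} is $0.224$.

This last comparison is a check and not an error estimate. We have not
determined the radius of convergence of the $\eps$ expansion, and statements
(ii), (iii) and Eq. (\ref{dim}) do not depend on it. Nor have we claimed
convergence for the expansion of $G_{R}$ itself away from the fixed point. It
would be interesting to locate the singularities of $\omega$ in the complex
$\eps$ plane. Another open question is whether convergence persists in models
with several charges, where the fixed points alone no longer determine the MS
functions.

\end{document}
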